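\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\nceq}{\stackrel{nc}\sim}
\newcommand{\cceq}{\stackrel{cc}\sim}

\begin{document}

\title{Short proofs for set partitions avoiding two patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Jel\'\i nek, Mansour and Shattuck proved that the pattern pairs
$\{\sigma,\tau\}$, where $\sigma\ne111$ has size three and $\tau$ is a
$\sigma$-avoiding pattern of size $k$, have explicit rational generating
functions and fall into at most $1+\xi_k$ Wilf classes. Here $\xi_k$ counts the
integer partitions of $k$ with no part equal to~$2$. We prove this theorem,
together with the known fact that the bound is attained, from one factorization
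of binary words that serves all four choices of~$\sigma$.

We then carry the idea over to plane forests and obtain short proofs of all the
equivalence criteria given by the same authors for the pairs $\{1212,\tau\}$.
Three of their criteria merge into a necessary and sufficient condition, and a
fourth turns out to hold without its hypothesis.

\noindent{Keywords}: set partition, pattern avoidance, Wilf equivalence,
non-crossing partition

\noindent{2020 Mathematics Subject Classification}: 05A18, 05A15

\section{Introduction}

Number the blocks of a partition of $\{1,\dotsc,n\}$ in increasing order of
their least elements, and let $\pi_j$ be the number of the block containing~$j$.
We identify the partition with the word $\pi=\pi_1\dotsb\pi_n$ and call $n$ its
\emph{size}. Thus a letter appearing for the first time exceeds all the letters
before it. Following Sagan~\cite{SA}, we say that $\pi$ \emph{contains} a
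partition $\tau$, called a \emph{pattern}, if some subsequence of $\pi$ is
order-isomorphic to~$\tau$, and that $\pi$ \emph{avoids} $\tau$ otherwise. Let
$p_n(\sigma,\tau)$ count the partitions of size $n$ that avoid both $\sigma$
and~$\tau$. Two pairs of patterns are \emph{equivalent} if these numbers agree
for every~$n$.

Jel\'\i nek, Mansour and Shattuck~\cite{JMS} proved general theorems about two
infinite families of pairs. In the first family, $\sigma\neq111$ has size three.
Their theorem \cite[Section~2.4]{JMS} lists equivalences that leave at most
$1+\xi_k$ classes, and gives a rational generating function for each class. The
proof uses two bijections on compositions and a recurrence for $112$ and $121$,
a separate enumeration for $123$, and a further bijection and a special case
for~$122$. Menon and Singh~\cite{MS} later showed that the bound is exact.

The cases $112$ and $121$ amount to a question about a poset of compositions
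that has also been studied elsewhere. Bj\"orner and Sagan~\cite{BS} used
rightmost embeddings to find the product in \eqref{eq-main} for this poset.
Albert and Li~\cite{AL}, working with layered permutations, determined its Wilf
classes, and separated them by the location of a pole.

In Section~\ref{sec-3k} we prove the whole classification at once. We borrow
rightmost embeddings from~\cite{BS} and the comparison of roots from~\cite{AL}.
Our contribution there is an encoding under which all four choices of $\sigma$
become the same problem on binary words, so that a single count suffices.

In the second family $\sigma=1212$, and the subject is the avoidance of one
pattern by non-crossing partitions. The criteria of \cite[Section~3]{JMS} rest
on four bijections and a long decomposition. In Section~\ref{sec-nc} we replace
these by three generating function identities. The main one comes from marking
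occurrences with signs, as in the method of Goulden and Jackson~\cite{GJ}.
Albert and Bouvel~\cite{AB} found commutation and substitution rules of a
similar kind for non-crossing matchings. As far as we know, the identities
\eqref{eq-forest} and \eqref{eq-conn} are new, as is the necessity of the
condition in Theorem~\ref{thm-cc}.

All the proofs are self-contained. We do not treat the finite classifications
in~\cite{JMS} whose completeness rests on computation, namely those of the pairs
$\{1212,\tau\}$ with $\tau$ of size at most six and of the pairs of patterns of
size four.

We write $a^r$ for the word consisting of $r$ copies of the letter~$a$. A
\emph{factor} of a word is a block of consecutive letters. In generating
functions, $x$ marks size.

\section{Pairs containing a pattern of size three}\label{sec-3k}

Fix $k\ge2$. A \emph{$(3,k)$-pair} is a pair $(\sigma,\tau)$ in which
$\sigma\in\{112,121,122,123\}$ and $\tau$ is a $\sigma$-avoiding partition of
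size~$k$. We call the pair $(123,1^k)$ \emph{exceptional}.

\subsection{A binary encoding}

A \emph{code} is a word over $\{0,1\}$ that is empty or begins with~$1$. Codes
have generating function $1+x/(1-2x)=(1-x)/(1-2x)$. We assign to each
$\sigma$-avoider a code, cut into \emph{pieces}, using the familiar description
of these avoiders (see~\cite{SA}).

\begin{itemize}
\item A partition with $r$ blocks avoids $121$ exactly when it is weakly
increasing. It avoids $112$ exactly when it consists of $12\dotsb r$ followed by
a weakly decreasing word. In both cases there is precisely one avoider with any
given block sizes $b_1,\dotsc,b_r$. Its code is
$10^{b_1-1}\dotsb10^{b_r-1}$, and its pieces are the words $10^{b_i-1}$.

\item A partition avoids $123$ exactly when its letters other than $1$ all
equal~$2$. It avoids $122$ exactly when these letters are distinct, and hence
increasing. In both cases its code is obtained by changing these letters to~$0$,
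and its pieces are the single letters of the code.
\end{itemize}

For each $\sigma$, this is a bijection from $\sigma$-avoiders of size $n$ to
codes of length~$n$.

\begin{lemma}\label{lem-code}
Let $(\sigma,\tau)$ be a non-exceptional $(3,k)$-pair, and let $u_1,\dotsc,u_m$
be the pieces of~$\tau$. A $\sigma$-avoider $\pi$ contains $\tau$ if and only if
its code has the form
\begin{equation}\label{eq-fact}
v_0\,u_1v_1\,u_2v_2\dotsb u_mv_m
\end{equation}
for some binary words $v_0,\dotsc,v_m$.
\end{lemma}
\begin{proof}
Let $\sigma\in\{112,121\}$, and let $\tau$ have block sizes $a_1,\dotsc,a_m$.
Then \eqref{eq-fact} says that $\pi$ has $m$ blocks whose sizes, in order, are
at least $a_1,\dotsc,a_m$. This is clearly necessary for containing~$\tau$. It
is also sufficient: keeping the first $a_i$ elements of the $i$-th of these
blocks gives a $\sigma$-avoider with the block sizes of $\tau$, which must
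be~$\tau$.

Let $\sigma\in\{122,123\}$. Then \eqref{eq-fact} says that the code of $\tau$ is
a subsequence of the code of~$\pi$. By the description above, such a subsequence
is an occurrence of~$\tau$. Conversely, an occurrence of $\tau$ gives such a
subsequence as long as it sends the letter $1$ to the letter~$1$. This is forced
if $\sigma=123$, since $\tau$ then has two blocks. It is also forced if
$\sigma=122$ and $\tau$ repeats the letter $1$, since $\pi$ repeats no other
letter. In the remaining case $\tau=12\dotsb k$, and we may move the first
letter of the occurrence to the first position of~$\pi$.
\end{proof}

\subsection{Generating functions and equivalence classes}

The \emph{type} of a non-exceptional pair $(\sigma,\tau)$ is the list
$(a_1,\dotsc,a_m)$ of the lengths of the pieces of~$\tau$. Thus it is the list
of block sizes of $\tau$ if $\sigma\in\{112,121\}$, and it is $(1,\dotsc,1)$
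otherwise. Every composition of $k$ occurs as a type. Put $q_a(x)=1-2x+x^a$.

\begin{theorem}\label{thm-main}
A non-exceptional $(3,k)$-pair of type $(a_1,\dotsc,a_m)$ satisfies
\begin{equation}\label{eq-main}
\sum_{n\ge0}p_n(\sigma,\tau)x^n
=\frac{1-x}{1-2x}\left(1-\prod_{i=1}^m\frac{x^{a_i}}{q_{a_i}(x)}\right).
\end{equation}
Two such pairs are equivalent if and only if their types agree up to order after
each part $2$ is replaced by $1,1$. The exceptional pair has a polynomial
generating function and forms a class by itself. Hence the $(3,k)$-pairs form
exactly $1+\xi_k$ classes, where $\xi_k$ is the number of integer partitions of
$k$ with no part equal to~$2$.
\end{theorem}
\begin{proof}
A piece $u$ is either $0$ or $10^{a-1}$, so two occurrences of $u$ as a factor
never overlap. Let $a$ be the length of $u$, and let $V$ count the binary words
with no factor~$u$. Appending a letter to such a word produces either a nonempty
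word of the same kind, or a word of the same kind followed by~$u$. Each of these
arises exactly once, so $2xV=V-1+x^aV$, that is, $V=1/q_a$. (This is the
simplest case of the enumeration in~\cite{GO}.)

In \eqref{eq-fact}, place $u_m$ as far to the right as possible, then $u_{m-1}$,
and so on. This selects the unique factorization in which $v_i$ has no factor
$u_i$ for $1\le i\le m$. Since $u_1$ begins with $1$, the whole word is a code
exactly when $v_0$ is. By Lemma~\ref{lem-code}, the $\sigma$-avoiders containing
$\tau$ are therefore counted by $\frac{1-x}{1-2x}\prod_i x^{a_i}/q_{a_i}$. This
proves~\eqref{eq-main}.

As $\sum a_i=k$, two pairs are equivalent exactly when they have the same
product $\prod_i q_{a_i}$. This product does not depend on the order of the
parts, and $q_2=q_1^2$. It remains to show that two different partitions of $k$
without a part $2$ have different products. Cancel their common parts. Each
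retains some part, so the largest remaining part $c$ is at least $3$, and it
occurs in only one of them. Since $q_c(1/2)>0>q_c(2/3)$, the polynomial $q_c$
has a root $r\in(0,1)$. For $d<c$ we have $q_d(r)=r^d-r^c>0$. Thus exactly one
of the two remaining products vanishes at~$r$.

Finally, the avoiders of the exceptional pair have at most two blocks, each of
size less than $k$, and are counted by the polynomial
\[
1+\sum_{a=1}^{k-1}\sum_{b=0}^{k-1}\binom{a+b-1}{b}x^{a+b}.
\]
Any other pair has infinitely many avoiders: all the words $1^n$ if
$\tau\ne1^k$, and all the words $12\dotsb n$ if $\tau=1^k$.
\end{proof}

There are $2^{k+1}$ pairs, and the usual bound on integer partitions gives
$\xi_k=2^{O(\sqrt k)}$, so the average class has exponential size. For
$\sigma\in\{112,121\}$, the blocks correspond to the $1$'s of the code. Marking
these by $y$ in the same proof gives
\[
\frac{1-x}{1-x-xy}\left(1-\prod_{i=1}^m\frac{x^{a_i}y}{1-x-xy+x^{a_i}y}\right),
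\]
which is a closed form for the refined series of \cite[Theorem~2.5]{JMS}.

\section{Pairs containing the pattern $1212$}\label{sec-nc}

In this section all partitions and patterns are \emph{non-crossing}, that is,
they avoid $1212$. We adopt the terminology of~\cite{JMS}. Inside a word,
$[\rho]$ stands for a copy of $\rho$ on the smallest letters not yet used, so
that $1[11]1[12]=122134$. A nonempty partition is \emph{connected} if it is not
of the form $\sigma[\tau]$ with $\sigma,\tau$ nonempty. For non-crossing
partitions this means that the last letter is~$1$. Each partition is uniquely of
the form $\gamma_1[\gamma_2]\dotsb[\gamma_m]$ with connected \emph{components}
$\gamma_i$.

Let $N_\sigma$ and $C_\sigma$ be the generating functions of all
$\sigma$-avoiders and of the connected ones. For the empty pattern, both
are~$0$. We write $\sigma\nceq\tau$ if $N_\sigma=N_\tau$, and $\sigma\cceq\tau$
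if the avoiders are equinumerous for each size and each number of components.

\subsection{Plane forests}

Deleting the last letter is a bijection from connected partitions to all
partitions, with inverse $\pi\mapsto\pi1$. We may therefore identify partitions
with plane forests, whose vertices are the positions. Each component becomes a
tree. Its root is the last position of the component, and below the root hangs
the forest of the rest of the component.

A \emph{subtree} consists of a vertex and all its descendants. Induction on the
size gives the following description.
\begin{itemize}
\item[$(*)$] The subtree rooted at $j$ is the factor of $\pi$ that runs from the
first occurrence of the letter $\pi_j$ to position~$j$. Every letter of this
factor makes its first appearance inside the factor.
\end{itemize}

\begin{lemma}\label{lem-forest}
Let $\gamma_1,\dotsc,\gamma_m$ be connected. A partition contains
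$\gamma_1[\gamma_2]\dotsb[\gamma_m]$ if and only if it has disjoint subtrees
$T_1,\dotsc,T_m$, in left-to-right order, such that $T_i$ contains~$\gamma_i$.
\end{lemma}
\begin{proof}
Given such subtrees, $(*)$ shows that the letters of $T_{i+1}$ exceed those of
$T_i$, so the copies of the $\gamma_i$ form an occurrence. Conversely, given an
occurrence, root $T_i$ at the last position of the copy of~$\gamma_i$. This copy
begins and ends with the same letter, so it lies in~$T_i$. The root of $T_i$
precedes that of $T_{i+1}$ and carries a smaller letter, so by $(*)$ it lies to
the left of all of~$T_{i+1}$. Hence so does~$T_i$.
\end{proof}

In particular, a forest avoids a connected pattern $\gamma$ exactly when each of
its trees does, so that $N_\gamma=1/(1-C_\gamma)$.

\subsection{The components of a pattern}

For connected $\gamma$, call a tree \emph{$\gamma$-minimal} if it contains
$\gamma$ but none of its proper subtrees does. Any tree containing $\gamma$ has
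a $\gamma$-minimal subtree, and the $\gamma$-minimal subtrees of a forest are
pairwise disjoint. Adding a root to a $\gamma$-avoiding forest gives a tree that
either avoids $\gamma$ or is $\gamma$-minimal. So the $\gamma$-minimal trees are
counted by
\[
M_\gamma=\frac{x}{1-C_\gamma}-C_\gamma\neq0 .
\]
This equation also determines the coefficients of $C_\gamma$ recursively from
$M_\gamma$. Thus connected patterns $\gamma,\delta$ satisfy $M_\gamma=M_\delta$
if and only if $\gamma\nceq\delta$.

Let $f_n(x,u)$ count plane forests with $n$ distinguished leaves, where $u$
marks trees and $x$ marks the undistinguished vertices. We shall need only that
$f_n(0,u)=u^n$.

\begin{proposition}\label{pro-forest}
Let $\sigma$ have components $\gamma_1,\dotsc,\gamma_m$. With $u$ marking
components, the partitions containing $\sigma$ have generating function
\begin{equation}\label{eq-forest}
\sum_{n\ge0}f_n(x,u)\,[z^n]G_\sigma,\qquad\text{where}\quad
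G_\sigma=\prod_{i=1}^m\frac{M_{\gamma_i}z}{1+M_{\gamma_i}z}.
\end{equation}
\end{proposition}
\begin{proof}
Search a forest greedily: take the leftmost $\gamma_1$-minimal subtree, then the
leftmost $\gamma_2$-minimal subtree lying entirely to its right, and so on. By
Lemma~\ref{lem-forest}, the search succeeds exactly when the forest
contains~$\sigma$.

A \emph{marking} of a forest is a left-to-right sequence of disjoint subtrees,
divided into $m$ consecutive nonempty groups, in which the members of the $i$-th
group are $\gamma_i$-minimal. If there are $n$ subtrees in all, its sign is
$(-1)^{n-m}$. Fix the last members $T_1,\dotsc,T_m$ of the groups. The rest of
the $i$-th group is then an arbitrary set of $\gamma_i$-minimal subtrees lying
between $T_{i-1}$ and $T_i$ (to the left of $T_1$, if $i=1$). So the signs
cancel unless no such subtrees exist, that is, unless $T_1,\dotsc,T_m$ are the
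greedy choices. The sum of the signs of all markings is therefore $1$ if the
forest contains $\sigma$, and $0$ otherwise.

Now sum over all marked forests, contracting each marked subtree to a
distinguished leaf. A marked forest is the same thing as a forest with
distinguished leaves together with a list of minimal trees to substitute for
them. With $z$ marking the leaves used, the $i$-th group contributes
$\sum_{r\ge1}(-1)^{r-1}(M_{\gamma_i}z)^r$. This gives~\eqref{eq-forest}, where
the sum converges because $x^n$ divides $[z^n]G_\sigma$.
\end{proof}

\begin{theorem}\label{thm-cc}
We have $\sigma\cceq\tau$ if and only if the components of $\sigma$ can be
matched bijectively with those of $\tau$ so that matched components are
nc-equivalent.
\end{theorem}
\begin{proof}
Given such a matching, $G_\sigma=G_\tau$, and Proposition~\ref{pro-forest}
applies. Otherwise $G_\sigma\ne G_\tau$, since as rational functions of $z$ they
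have different multisets of poles $-1/M_\gamma$. Let $x^jp(z)$, with $p\ne0$, be
the term of $G_\sigma-G_\tau$ of lowest degree in~$x$. As $f_n(0,u)=u^n$, the
coefficients of $x^j$ in the two series \eqref{eq-forest} differ by~$p(u)$.
\end{proof}

\begin{corollary}[{\cite[Theorems 3.2--3.4]{JMS}}]\label{cor-cc}
The cc-class of $\sigma_1[\sigma_2]\dotsb[\sigma_k]$ is unchanged when the
$\sigma_j$ are permuted or replaced by cc-equivalent partitions.
\end{corollary}

\subsection{Connected patterns}

Regard a sequence $w=(\pi^1,\dotsc,\pi^r)$ of partitions, $r\ge0$, as a word
with \emph{entries} $\pi^i$, and give each entry $\pi$ the weight $x^{1+|\pi|}$.
The map
\[
w\mapsto\langle w\rangle=1[\pi^1]1[\pi^2]\dotsb1[\pi^r]
\]
is a weight-preserving bijection from these words to all partitions, and the
connected partitions are those of the form $\langle w\rangle1$. Call $w$
\emph{$\rho$-full} if $r\ge1$ and $\pi^1[\pi^2]\dotsb[\pi^r]$ contains~$\rho$.
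This holds exactly when $\langle w\rangle$ contains $1[\rho]$. So the words that
are not $\rho$-full are counted by $N_{1[\rho]}$. In particular,
\begin{equation}\label{eq-1rho}
N_{1[\rho]}=\frac1{1-xN_\rho}\qquad\text{if $\rho$ is connected or empty.}
\end{equation}

\begin{theorem}\label{thm-conn}
Let $\sigma=1[\sigma_1]1[\sigma_2]\dotsb1[\sigma_k]1$, where the $\sigma_j$ may
be empty, and write $C=C_\sigma$ and $N=N_\sigma=1/(1-C)$. Then
\begin{equation}\label{eq-conn}
C=\frac{x}{1-xN}\left(1-\prod_{j=1}^k\Bigl(1-(1-xN)N_{1[\sigma_j]}\Bigr)\right).
\end{equation}
Consequently, the cc-class of $\sigma$ depends only on the multiset of the
nc-classes of $1[\sigma_1],\dotsc,1[\sigma_k]$.
\end{theorem}
\begin{proof}
If $\langle w\rangle1$ avoids $\sigma$, then so does each entry of~$w$. We
therefore allow only $\sigma$-avoiding entries, whose total weight is~$xN$. An
occurrence of $\sigma$ in $\langle w\rangle1$ must then begin with the letter
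$1$, for otherwise it would lie inside one entry. So an occurrence exists
exactly when $w$ has a prefix $w_1\dotsb w_k$ in which each $w_j$ is
$\sigma_j$-full. Choosing $w_1,w_2,\dotsc$ in turn as short as possible gives
the unique such prefix in which no $w_j$ has a $\sigma_j$-full proper prefix.

The entries of a word that is not $\sigma_j$-full avoid $\sigma_j$, and hence
avoid $\sigma$, so these words are still counted by $B_j=N_{1[\sigma_j]}$.
Appending an entry to one of them gives either a nonempty word of the same kind
or a possible~$w_j$. Thus the possible $w_j$ are counted by
$xNB_j-(B_j-1)=1-(1-xN)B_j$. Subtracting the words that begin with
$w_1\dotsb w_k$ from all words gives~\eqref{eq-conn}.

The right side of \eqref{eq-conn} is symmetric in the $B_j$, and its factor $x$
makes the equation a recursion for the coefficients of~$C$. So the multiset of
the $B_j$ determines $C$, and hence the series $1/(1-uC)$ that counts the
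$\sigma$-avoiders by size and components.
\end{proof}

If $\rho\cceq\rho'$, then $1[\rho]\cceq1[\rho']$ by Corollary~\ref{cor-cc}. This
gives the next statement. It contains \cite[Theorems 3.5 and 3.6]{JMS}, the
first of which exchanges $\sigma_q$ and $\sigma_{q+1}$ only when $\sigma_q$ is
empty, is connected, or consists of singleton blocks.

\begin{corollary}
The cc-class of $1[\sigma_1]1\dotsb1[\sigma_k]1$ is unchanged when the
$\sigma_j$ are permuted arbitrarily or replaced by cc-equivalent partitions.
\end{corollary}

\subsection{The remaining criteria}

For $k=1$, equation \eqref{eq-conn} reads
\begin{equation}\label{eq-1rho1}
C_{1[\rho]1}=xN_{1[\rho]}.
\end{equation}
We need one more identity, which is obtained by splitting off the last tree.

\begin{lemma}\label{lem-two}
If $\alpha$ and $\beta$ are connected, then
\[
N_{\alpha[\beta]}=\frac{1-C_\alpha-C_\beta}{(1-C_\alpha)(1-C_\beta)-x}.
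\]
\end{lemma}
\begin{proof}
Put $N=N_{\alpha[\beta]}$. Write a nonempty forest as a forest $F$ followed by a
tree $T$, and apply Lemma~\ref{lem-forest}. If $T$ avoids $\beta$, the whole
avoids $\alpha[\beta]$ exactly when $F$ does. If $T$ contains $\beta$, the whole
avoids $\alpha[\beta]$ exactly when $F$ avoids $\alpha$ and the forest below the
root of $T$ avoids $\alpha[\beta]$. The trees satisfying this last condition are
counted by $xN$, and they include all the $\beta$-avoiding trees. Hence
\[
N=1+C_\beta N+\frac{xN-C_\beta}{1-C_\alpha},
\]
and we solve for~$N$.
\end{proof}

The following theorem collects \cite[Theorems 3.7, 3.8 and 3.10]{JMS}. The
proofs of (b) and (c) were already short there, and we follow them closely.

\begin{theorem}\label{thm-rest}
\leavevmode
\begin{enumerate}
\item[(a)] If each of $\sigma,\tau$ is connected or empty, then
$1[\sigma]1[\tau]\nceq1[\tau]1[\sigma]$.
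\item[(b)] If $\sigma$ is connected and $\sigma\nceq1[\rho]$, then
$1[\sigma]\nceq1[\rho]1$.
\item[(c)] $12333\nceq12321$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Put $s=xN_\sigma$ and $t=xN_\tau$. By \eqref{eq-1rho} and \eqref{eq-1rho1},
we have $C_{1[\sigma]1}=x/(1-s)$. If $\tau$ is connected, then $C_\tau=1-x/t$,
and Lemma~\ref{lem-two} gives
\begin{equation}\label{eq-st}
N_{1[\sigma]1[\tau]}=\frac{1-s-t}{(1-s)(1-t)-x}.
\end{equation}
If $\tau$ is empty, then $t=0$, and \eqref{eq-st} is just
$N_{1[\sigma]1}=1/(1-C_{1[\sigma]1})$. The right side of \eqref{eq-st} is
symmetric in $s$ and~$t$.

(b) By \eqref{eq-1rho} and \eqref{eq-1rho1}, the two generating functions are
$1/(1-xN_\sigma)$ and $1/(1-xN_{1[\rho]})$.

(c) Apply \eqref{eq-st} twice with $\tau$ empty, starting from $N_1=1$. This
gives
\[
N_{121}=\frac{1-x}{1-2x},\qquad N_{12321}=\frac{1-3x+x^2}{(1-x)(1-3x)}.
\]
Next, put $W=N_{111}$. By \eqref{eq-conn}, we have $C_{111}=x(1+xW)$. Hence
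$W=1+xW+x^2W^2$, or equivalently $(1-xW)^2=(1-3x)W$. A partition with at least
two blocks consists of a nonempty run of $1$'s, then one or more factors
$2[\pi]$, and then any number of factors $1[\pi]$. It avoids $12333$ exactly
when each of these partitions $\pi$ avoids $111$. Therefore
\[
N_{12333}=\frac1{1-x}+\frac{x}{1-x}\cdot\frac{xW}{(1-xW)^2}
=\frac1{1-x}+\frac{x^2}{(1-x)(1-3x)}=N_{12321}.\qedhere
\]
\end{proof}

Iterating (b), starting from $11\nceq12$ and from (c), yields the two infinite
sequences of equivalences in \cite[Corollaries 3.9 and 3.11]{JMS}.

\end{document}
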